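\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\image}{\mathrm{Im}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uQ}{\mathbf{Q}}
\newcommand{\uR}{\mathbf{R}}
\newcommand{\uX}{\mathbf{X}}
\newcommand{\uZ}{\mathbf{Z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uz}{\mathbf{z}}

\begin{document}

\title[Minimal counter-examples]
{Minimal counter-examples in Parametric Geometry of Numbers}
\author{Claude}
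\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivard-Cooke and Roy showed that the spectrum of a family of exponents
of approximation to points of $\bR^n$ need not be semi-algebraic, nor
closed under coordinate-wise minimum, and they asked how many exponents
each failure requires. We answer this for every $n\ge4$: the least
number is two for the first property and three for the second.
In particular, the spectrum of any pair of exponents is closed under
the minimum. For $n\ge5$, we also obtain a non-semi-algebraic spectrum
from the lower and upper limits attached to a single linear form.
\end{abstract}

\maketitle

\section{Introduction}

Exponents of Diophantine approximation measure how well a point
$\uu\in\bR^n$ is approximated by rational subspaces. The relations
between several exponents are encoded in the set of their joint values,
called their spectrum. The parametric geometry of numbers of Schmidt and
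Summerer \cite{SS2013a} and Roy \cite{R2015} provides a common setting
for these sets. For $q\ge0$, let $\uL_\uu(q)\in\bR^n$ list the logarithms
of the successive minima, with respect to $\bZ^n$, of the convex body
\[
 \{\ux\in\bR^n\,;\,\|\ux\|\le1,\ |\ux\cdot\uu|\le e^{-q}\}.
\]
Following \cite{R2017}, the \emph{spectrum} $\image^*(\mu_T)$ of a linear
map $T\colon\bR^n\to\bR^m$ is the set of the points
\[
 \mu_T(\uL_\uu)=\liminf_{q\to\infty}q^{-1}T(\uL_\uu(q))
\]
attached to all $\uu$ with $\bQ$-linearly independent coordinates. Here
and below, lower limits, minima and inequalities in $\bR^m$ are
coordinate-wise.

Roy proved in \cite{R2017} that spectra are compact and connected, and
that for $n\le3$ they are semi-algebraic and closed under the minimum.
Rivard-Cooke and Roy \cite{RR2020} then found a non-semi-algebraic
spectrum with $m=n+1$ for each $n\ge4$, and a spectrum with $(n,m)=(4,5)$
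which is not closed under the minimum. They asked for the least $m$ at
which each property fails, for given $n\ge4$. They also asked whether
this can happen with $m=2$, or even with $T=(F,-F)$ for a linear form $F$.

The latter maps include those which describe a pair
$(\omega_d,\hat\omega_d)$ of ordinary and uniform exponents. For the two
classical pairs, the spectrum was computed by Marnat and Moshchevitin
\cite{MM2020}. In \cite{RR2025}, Rivard-Cooke and Roy prove for all these
pairs a monotonicity property which implies closure under the minimum.
They suggest that the spectrum of $(\omega_2,\hat\omega_2)$ for $n=5$ may
not be semi-algebraic, and note that the examples of \cite{RR2020} were
the only non-semi-algebraic spectra then known.

In this paper, we determine both minimal values of $m$.
\emph{For each $n\ge4$, the spectra of the linear maps $\bR^n\to\bR^m$
are all semi-algebraic if and only if $m=1$, and they are all closed
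under the minimum if and only if $m\le2$.}
For $m=1$ a spectrum is an interval, and a counter-example remains one
when zero components are appended to $T$. So the assertion follows from
four results. Theorem \ref{pair:thm} shows that every spectrum with $m=2$
is closed under the minimum, and Theorem \ref{three:thm} shows that this
fails with $m=3$ for each $n\ge4$. Theorem \ref{four:thm} gives a
non-semi-algebraic spectrum with $m=2$ and $n=4$. Finally,
Theorem \ref{slab:thm} gives one of type $(F,-F)$ for each $n\ge5$.
All our examples have integer coefficients.

Of the questions from \cite{RR2020} recalled above, one case is left open: we
do not know whether a spectrum of type $(F,-F)$ can be
non-semi-algebraic when $n=4$. Our forms $F$ are not those of the pairs
$(\omega_d,\hat\omega_d)$, so we do not settle the question of
\cite{RR2025}.

\section{Parametric geometry of numbers}

Fix $n\ge2$. For $\ux\in\bR^n$, put $\Sigma(\ux)=x_1+\cdots+x_n$ and
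$d_i(\ux)=x_{i+1}-x_i$ for $0\le i<n$, where $x_0=0$. Let
$\uv_i=(0,\dots,0,1,\dots,1)$ have $i$ zeros. Then $\uv_n=0$ and
$\ux=\sum_{i<n}d_i(\ux)\uv_i$. We say that $\ux$ is \emph{ordered} if all
$d_i(\ux)$ are non-negative.

\begin{definition}
A \emph{path} is a continuous piecewise linear map
$\uX=(X_1,\dots,X_n)$ from a closed interval to the set of ordered
points, with non-decreasing components, which satisfies the following
condition for $i=1,\dots,n-1$.
\begin{itemize}
\item[(P$_i$)] On a subinterval where $X_i<X_{i+1}$, none of
$X_{i+1},\dots,X_n$ increases during or after an increase of one of
$X_1,\dots,X_i$.
\end{itemize}
It is \emph{proper} if $X_1$ tends to infinity. In that case, we put
$\mu_T(\uX)=\liminf T(\uX)/\Sigma(\uX)$ for each linear map $T$.
\end{definition}

Once parametrized by $q=\Sigma(\uX)$, a non-constant path is exactly a
generalized $n$-system of \cite{R2016}, in the formulation of
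\cite[Definition 2.4]{RR2020}. For maps which are constant on no
subinterval, the conditions (P$_i$) are local. They hold for a polygonal
line when each edge raises one block of equal consecutive coordinates,
and when $x_k=x_{l'}$ at each vertex $\ux$ where a block
$\{k,\dots,k'\}$ is followed by a block $\{l,\dots,l'\}$ with $k<l'$.

An \emph{$i$-crossing} of a path $\uP$ is a time at which $P_i=P_{i+1}$.
We say that a proper path $\uP$ is \emph{simple} if $P_1>0$, if exactly
one component increases at a time, and if each $i$-crossing has the
following properties: $P_i$ increases just before it, $P_{i+1}$ increases
just after it, and no other two components are equal at that time. The
proper rigid $n$-systems of \cite{R2015,R2017} are simple. So
\cite[Theorem 3.1]{RR2020}, which rests on \cite{R2015} and \cite{R2016},
gives the following statement.

\begin{theorem}
The spectrum of a linear map $T\colon\bR^n\to\bR^m$ is the set of all
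$\mu_T(\uP)$ where $\uP$ is a proper path. It is also the set of all
$\mu_T(\uP)$ where $\uP$ is a simple path.
\end{theorem}

\begin{lemma}\label{pgn:lemma}
Let $\uP$ be a simple path and let $1\le i<n$. The $i$-crossings of $\uP$
form a discrete unbounded set. Let $\ux$ and $\ux'$ be the values of
$\uP$ at two consecutive ones.
\begin{itemize}
\item[(i)] In between, $\uP$ passes through
$(x_1,\dots,x_i,x'_{i+1},\dots,x'_n)$.
\item[(ii)] If $k<i$ and $(x_1,\dots,x_k)\neq(x'_1,\dots,x'_k)$, then
$x'_k\ge x_{k+1}$.
\item[(iii)] If $k>i$ and $(x_{k+1},\dots,x_n)\neq(x'_{k+1},\dots,x'_n)$,
then $x'_k\ge x_{k+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
If the $i$-crossings were bounded, (P$_i$) would make $P_1$ or $P_n$
eventually constant. Part (i) also follows from (P$_i$). Now $P_i$
increases just before the first crossing, and $P_{i+1}$ just after the
second. In cases (ii) and (iii), condition (P$_k$) therefore gives a
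$k$-crossing between them, at which $x'_k\ge P_k=P_{k+1}\ge x_{k+1}$.
\end{proof}

Let $\cD(T)$ be the set of points which are $\le$ some point of
$\image^*(\mu_T)$. By the Tarski--Seidenberg theorem, it is
semi-algebraic whenever the spectrum is. We call $\mathbf{a}\in\bR^m$
\emph{admissible} if some simple path satisfies
$T(\uP)\ge\Sigma(\uP)\mathbf{a}$ at all large times. Each point of
$\cD(T)$ is a limit of admissible points, as one sees by decreasing its
coordinates slightly.

\section{Spectra of pairs are closed under the minimum}

\begin{theorem}\label{pair:thm}
Let $n\ge2$ and let $T\colon\bR^n\to\bR^2$ be linear. Suppose that
$\image^*(\mu_T)$ contains $(a,b')$ and $(a',b'')$, where $a\le a'$ and
$b''\le b\le b'$. Then it contains $(a,b)$. In particular, it is closed
under the minimum, and its horizontal and vertical sections are
intervals.
\end{theorem}

For the proof, we may assume that $b<b'$. Put $G=T_1-a\Sigma$ and
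$H=T_2-b\Sigma$, and fix simple paths $\uP$ and $\uQ$ with
\[
 \mu_G(\uP)=0,\quad \mu_H(\uP)>0,\qquad \mu_G(\uQ)\ge0,\quad\mu_H(\uQ)\le0.
\]
We need a proper path with $\mu_G=\mu_H=0$. We will pass from $\uP$ to
pieces of $\uQ$ by continuous deformations which preserve the lower bound
on $G$, and stop when the minimum of $H$ reaches zero.

Call an index $i\in\{0,\dots,n-1\}$ \emph{good} if $G(\uv_i)\ge0$, and
\emph{bad} otherwise. Good indices exist because $\mu_G(\uP)=0$. Let
$\Gamma$ be the convex cone spanned by the $\uv_i$ with $i$ good. Let $j$
be the largest good index, and let $k\le j$ be the smallest index at
which $G(\uv_i)$ is maximal. We only consider numbers $\epsilon>0$ so
small that $G_\epsilon=G+\epsilon\Sigma$ has the same good indices as $G$
and that $G_\epsilon(\uv_i)$ is still maximal for $i=k$. Along $\uP$ and
$\uQ$, we have $G_\epsilon\ge0$ at all large times.

The first lemma shrinks the past of $\uP$ and leaves its future
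unchanged.

\begin{lemma}\label{pair:lemma:shrink}
Let $s$ be a sufficiently large $j$-crossing of $\uP$ (a $1$-crossing if
$j=0$). There are an interval $W_s=[s^-,s^+]$ containing $s$, with
$s^-\to\infty$ as $s\to\infty$, and paths $\uX^\theta$ $(0\le\theta\le1)$,
with $\uX^\theta(t)$ continuous in $(\theta,t)$, which have the following
properties.
\begin{itemize}
\item[(i)] We have $\uX^0=\uP$ and $\uX^\theta\ge(1-\theta)\uP$. Moreover,
$\uX^\theta=(1-\theta)\uP$ before $s^-$ and $\uX^\theta=\uP$ after $s^+$.
\item[(ii)] Put $\lambda(t)=1-\theta$ for $t\le s$ and $\lambda(t)=1$ for
$t>s$. Then $d_i(\uX^\theta)-\lambda d_i(\uP)$ is $\ge0$ for good $i$ and
$\le0$ for bad $i$. Hence $G_\epsilon(\uX^\theta)\ge\lambda
G_\epsilon(\uP)$, and $\uX^1(t)\in\Gamma$ for $t\le s$.
\item[(iii)] The path $\uX^1$ leaves the origin in the direction $\uv_j$.
For $\theta$ close to $1$, the path $\uX^\theta$ moves in the direction
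$\uv_j$ on some subinterval of $W_s$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\ux=\uP(s)$ and let $\chi$ be the characteristic function of
$(s,\infty)$. The map $\uZ=\lambda\uP-\theta\chi\ux$ is continuous, with
derivative $\lambda\uP'$. We define $\uX=\uX^\theta$ by $X_i=Z_i+D_i$,
where $D_i$ is a continuous piecewise linear function, non-decreasing
from $0$ to $\theta x_i$, which increases only when one of
$P_1,\dots,P_i$ does. We construct the $D_i$ recursively. Put $D_0=0$ and
$B_i=D_i+\theta\chi d_i(\ux)$. Then $B_i$ is non-decreasing and
\begin{equation}\label{pair:eq:gap}
 d_i(\uX)=\lambda d_i(\uP)+D_{i+1}-B_i\qquad(0\le i<n).
\end{equation}

Let $D_1$ rise affinely from $0$ to $\theta x_1$ on one maximal interval
of increase of $P_1$. We take the last one before $s$ if $0$ is good, and
the first one after $s$ otherwise. This gives (ii) for $i=0$. Now let
$i\ge1$.

Suppose that $i$ is good. For each $i$-crossing $\sigma$ of $\uP$, let
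$[\sigma,\sigma^*]$ be the maximal interval of increase of $P_{i+1}$
starting at $\sigma$. Let $D_{i+1}$ agree with $B_i$ at each $\sigma$, be
affine on these intervals, and be locally constant elsewhere. The
function $B_i$ is constant on $[\sigma,\sigma^*]$, because $D_i$ is,
because $s\notin(\sigma,\sigma^*)$, and because $d_i(\ux)=0$ if
$s=\sigma$. Thus $D_{i+1}\ge B_i$ everywhere.

If $i$ is bad, we use Skorokhod's reflection formula
\[
 D_{i+1}(t)=\max\Big\{0,\ \max_{t'\le t}\,(X_i-Z_{i+1})(t')\Big\}.
\]
Then $X_{i+1}\ge X_i$, and $D_{i+1}$ increases only when $X_i$ increases
and equals $X_{i+1}$. Since $X_i-Z_{i+1}=B_i-\lambda d_i(\uP)$, we have
$D_{i+1}\le B_i$, with equality at the $i$-crossings of $\uP$.

By \eqref{pair:eq:gap}, the values of $\uX$ are ordered, (ii) holds, and
$d_i(\uX)$ vanishes at each $i$-crossing of $\uP$. At each step of the
recursion, the interval on which the functions vary only extends to the
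neighboring $i$-crossings. This gives $W_s$ and (i). The continuity in
$(\theta,t)$ is clear.

By construction, when $P_l$ increases, the components of $\uX$ which
increase, if any, form a block $X_l=\cdots=X_{l'}$ with $l,\dots,l'-1$
all bad. On an interval where $X_i<X_{i+1}$, we have $P_i<P_{i+1}$, and
this block lies on the same side of $i$ as $l$. So $\uX$ inherits (P$_i$)
from $\uP$.

Letting $t$ decrease to $s$ in (ii), we find that
\begin{equation}\label{pair:eq:ats}
 d_i(\uX^1(s))\ge d_i(\ux)\quad\text{for each good $i$.}
\end{equation}
As $G_\epsilon(\ux)\ge0$, it follows that $\uX^1(s)\neq0$. So $\uX^1$
leaves the origin before time $s$, within $\Gamma$. Its direction is then
$\uv_{l-1}$ with $l,\dots,n-1$ bad, and so $l-1=j$. On the corresponding
interval $P_{j+1}$ increases and, for $\theta$ close to $1$, the function
$X^\theta_n$ is not constant. This proves (iii).
\end{proof}

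We say that a path on a compact interval, starting at the origin, is
\emph{free at $i$} if none of its first $i$ components increases after
the last time at which $d_i=0$. In that case, any path can be appended to
it without violating (P$_i$). A path is free at $i$ if it ends with
$d_i=0$. It is also free at $i$ if it ends with, or can be continued by,
an increase of a component of index $>i$.

An \emph{excursion} is a path on a compact interval, starting at the
origin, whose first and last edges have direction $\uv_j$. For a linear
form $L$, we denote by $m_L(\uX)$ the minimum of $L/\Sigma$ over the
non-zero points of an excursion $\uX$.

\begin{lemma}\label{pair:lemma:glue}
Let $\uX_1,\uX_2,\dots$ be excursions, infinitely many of which have a
non-zero first component. There is a proper path $\uR$ with
$\mu_L(\uR)=\liminf_r m_L(\uX_r)$ for each linear form $L$.
\end{lemma}

\begin{proof}
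We start with $\uX_1$. Suppose that $\uR$ has been built up to a point
$\ux$, reached in the direction $\uv_j$. Then $x_{j+1}=\cdots=x_n=:c$,
and $\uR$ is free at every index. Let $\uX$ be the next excursion, and
let $t^*$ be the last time at which its first $j$ components vanish. For
a large number $M$, we follow $\ux+M\uX(t)$ up to $t^*$. If $\uX$ does
not end there, we raise the first $j$ coordinates to $c$ through the
values $\max\{x_i,c'\}$ with $0\le c'\le c$, and we go on with
$c\uv_0+M\uX(t)$. The inserted piece ends with $d_i=0$ for $1\le i<j$,
and it occurs when one of the first $j$ components of $\uX$ starts to
increase. So we obtain a path, which again ends in the direction $\uv_j$.

The first new edge lies in the cone spanned by $\ux$ and $\uv_j$. After
division by $\Sigma$, the rest of the new part differs by $O(1/M)$ from
the corresponding part of $\uX$. It thus suffices to take $M$ large
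enough at each step.
\end{proof}

\begin{lemma}\label{pair:lemma:reach}
Let $\ux\neq0$ be an ordered point with $G_\epsilon(\ux)\ge0$. There are
paths $\gamma_\ux$ and $\delta_\ux$, along which $G_\epsilon\ge0$, with
the following properties.
\begin{itemize}
\item[(i)] The path $\gamma_\ux$ joins $0$ to $\ux$, starts in the
direction $\uv_j$, and is free at each $i<k$. It consists of an initial
part in $\Gamma$, followed by a part which avoids $0$ and depends
continuously on $\ux$.
\item[(ii)] The path $\delta_\ux$ starts at $\ux$, ends in the direction
$\uv_j$, and depends continuously on $\ux$. It can be appended to any
path ending at $\ux$ which is free at each $i\le k$.
\item[(iii)] If $\ux=\uv_i$ with $i$ good, both paths lie in $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k=g_1<\cdots<g_r=j$ be the good indices $\ge k$. Put $g_0=0$,
$g_{r+1}=n$ and $I_h=\{g_h+1,\dots,g_{h+1}\}$. Let $\ux^*$ have
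coordinates $0$ on $I_0$, and $x_{g_h+1}$ on $I_h$ for $h\ge1$. It lies
in $\Gamma$, and it is non-zero because $G_\epsilon(\ux)\ge0$ forces
$x_{j+1}>0$. Let $c_0$ be its least positive coordinate.

The initial part of $\gamma_\ux$ goes straight to $c_0\uv_j$. It then
raises together to $c_0$ the other coordinates which are positive in
$\ux^*$, and follows $(\min\{x^*_i,c\})_i$ for $c\ge c_0$ until it
reaches $\ux^*$. Next, for $h=r,r-1,\dots,0$ in turn, the coordinates in
$I_h$ follow $\min\{x_i,c\}$, with $c$ increasing from their common value
in $\ux^*$. This is a path as in (i). The edges of its second part have
directions $\uv_i-\uv_{g_{h+1}}$, where $i$ is bad or $g_{h+1}=k$. So
$G_\epsilon$ does not increase on that part, and it ends at
$G_\epsilon(\ux)\ge0$.

Along $\delta_\ux$, the coordinates of index $i>k$ follow $\max\{x_i,c\}$
for $x_{k+1}\le c\le x_n$, and a last edge adds $x_n\uv_j$. The
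directions are of the form $\uv_k-\uv_i$ or $\uv_j$, so $G_\epsilon$ does
not decrease. For $i>k$, the coordinates of index $>i$ start to move only
after $d_i$ has vanished. This proves (ii), and (iii) is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pair:thm}]
For large $s$, we have $H(\uP)>0$ on $W_s$. Suppose first that, for
infinitely many $s$, the function $H(\uX^\theta)$ takes a negative value
on $W_s$ for some $\theta<1$. For each such $s$, there is then
$\theta<1$ for which its minimum on $W_s$ is $0$. Choose infinitely many
of these intervals, disjoint and so far apart that $G(\uP)/\Sigma(\uP)$
has lower limit $0$ outside of them. On each of them in turn, replace
$\uP$ by $(1-\theta)^{-1}\uX^\theta$ and rescale all that follows. By
Lemma \ref{pair:lemma:shrink}, we get a proper path with
$\mu_G=\mu_H=0$.

So we may assume that $H(\uX^\theta)\ge0$ on $W_s$ for all large $s$ and
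all $\theta\in[0,1]$. Follow $\uX^1$ on $W_s$, and then follow $\uP$ up
to a much later interval $W_{s'}$. There, follow the corresponding path
$(1-\theta)^{-1}\uX^\theta$, with $\theta<1$ close to $1$, and stop on an
edge of direction $\uv_j$. This produces a sequence of excursions, with
non-zero first components, for which $m_H\ge0$ and $m_G\to0$. We will
interleave them with other excursions and apply
Lemma \ref{pair:lemma:glue}. It suffices to find, for each small
$\epsilon>0$, an excursion with
\begin{equation}\label{pair:eq:goal}
 m_G\ge-\epsilon\et 0\le m_H\le\epsilon.
\end{equation}

Suppose that $H(\uv_i)<0$ for some good $i$. Then $i<j$, because $H\ge0$
on the first edge of $\uX^1$. For a large $s$, follow $\uX^1$ up to
$\uz=\uX^1(s)$. This path is free at each index, since
$z_{j+1}=\cdots=z_n$ and since $X^1_{j+1}$ increases just after $s$.
Appending an edge of direction $\uv_j$, we get an excursion in $\Gamma$
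with $m_H\ge0$. As in \cite[Proposition 3.4]{R2017}, we apply one
increasing function to all its coordinates, namely
\[
 c\longmapsto c+u\cdot\mathrm{length}\big([0,c]\cap[z_i,z_{i+1}]\big)
 \qquad(u\ge0).
\]
The result is an excursion in $\Gamma$ through $\uz+u\,d_i(\uz)\uv_i$,
and $m_H$ is continuous in $u$. Since $\uP$ is simple,
\eqref{pair:eq:ats} gives $d_i(\uz)>0$, and so $m_H<0$ for large $u$.
Thus $m_H=0$ for some $u$, and \eqref{pair:eq:goal} holds.

Suppose finally that $H\ge0$ on $\Gamma$. Let $\cC$ be the convex set of
the ordered points $\ux\ne0$ with $G_\epsilon(\ux)\ge0$ which, if
$k\ge1$, also satisfy $d_k(\ux)=0$. For $\ux\in\cC$, the concatenation
$\gamma_\ux\delta_\ux$ is an excursion. If $k=0$, then $\cC$ contains
$\uv_0$ and all points $\uQ(t)$ with $t$ large.

If $k\ge1$, then $\cC$ contains $\uQ(\sigma)$ for each large $k$-crossing
$\sigma$ of $\uQ$, and so it contains $\uv_i$ for some good $i\neq k$.
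Let $[\sigma^-,\sigma^+]$ be the largest interval around $\sigma$ in
which only $Q_1,\dots,Q_k$ move before $\sigma$ and only
$Q_{k+1},\dots,Q_n$ move after $\sigma$. By (P$_k$), these intervals
cover all large times. For $t\in[\sigma^-,\sigma^+]$, put
$t_1=\min\{t,\sigma\}$ and $t_2=\max\{t,\sigma\}$, and concatenate
\[
 \gamma_{\uQ(t_1)},\qquad \uQ|_{[t_1,t_2]},\qquad \delta_{\uQ(t_2)}.
\]
The first junction respects (P$_i$) for $i<k$ by freeness. It also does
for $i\ge k$: as $Q_k$ increases just before $\sigma$, any later increase
of a component of index $>i$ is preceded by an $i$-crossing $\ge\sigma$.
The path so far is free at each $i\le k$, since only components of index
$>k$ move on $[\sigma,\sigma^+]$. So we have an excursion through
$\uQ(t)$, which for $t=\sigma$ is the one attached to
$\uQ(\sigma)\in\cC$.

Choose a large $t$ with $H(\uQ(t))\le\epsilon\Sigma(\uQ(t))$. In both
cases we have a one-parameter family of excursions with
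$G_\epsilon\ge0$, which starts with one contained in $\Gamma$ and ends
with one through $\uQ(t)$. Remove from each its initial part in $\Gamma$,
on which $H\ge0$. The minimum of $H/\Sigma$ on what remains varies
continuously from a value $\ge0$ to a value $\le\epsilon$. Hence some
member of the family satisfies \eqref{pair:eq:goal}.
\end{proof}

\section{A spectrum of three exponents which is not closed under the minimum}

Consider the linear forms on $\bR^4$ given by
\begin{align*}
 G(\ux)&=102(x_2-x_1)+x_3-2x_1-6(x_4-x_3),\\
 H(\ux)&=2x_1+x_2-x_3+7(x_4-x_3),\\
 L(\ux)&=x_3-5x_1.
\end{align*}

\begin{theorem}\label{three:thm}
Let $n\ge4$, and let $T\colon\bR^n\to\bR^3$ apply $(G,H,10G-L)$ to the
last four coordinates. Then $(0,0,0)$ is the minimum of two points of
$\image^*(\mu_T)$, but it does not belong to $\image^*(\mu_T)$.
\end{theorem}

The proof relies on the following dichotomy. As in \cite[\S4]{RR2020},
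we obtain it by carrying an estimate from one crossing to the next.

\begin{lemma}\label{three:lemma}
Let $\uP$ be a simple path in $\bR^4$ with $\mu_G(\uP)\ge0$ and
$\mu_H(\uP)\ge0$. Then $\mu_L(\uP)>0$ or $\mu_{-L}(\uP)>0$.
\end{lemma}

\begin{proof}
The condition on $G$ gives $\Sigma(\uP)=O(P_3)$. Let $\ux$ and $\ux'$ be
the values of $\uP$ at consecutive $1$-crossings tending to infinity. Put
$z=6(x_4-x_3)/x_3$, and define $z'$ similarly. We evaluate $G$ at $\ux$,
and $H$ at the point $(x_1,x'_1,x'_3,x'_4)$ of Lemma \ref{pgn:lemma} (i).
This gives
\begin{equation}\label{three:eq}
 2x_1\le(1-z+o(1))x_3,\qquad (1-7z'/6-o(1))x'_3\le2x_1+x'_1.
\end{equation}
If $(x'_3,x'_4)=(x_3,x_4)$, then $z'=z$. Otherwise, which happens
infinitely often, Lemma \ref{pgn:lemma} (iii) gives $x'_1=x'_2\ge x_3$.
Using the first inequality at both $\ux$ and $\ux'$, we then get
$2-7z'/3\le(2-z)(1-z')+o(1)$, that is
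\[
 z'\ge f(z)-o(1)\quad\text{where}\quad f(z)=\frac{3z}{3z+1}.
\]
The function $f$ is increasing, and $f(c)>c$ for $0<c<2/3$. For such $c$,
the inequality $z\ge c$ thus persists once it holds at a sufficiently
late crossing. So either $z\to0$, or $\zeta=\liminf z$ is positive. In
the latter case $\zeta\ge f(\zeta)$, and so $\zeta\ge2/3$.

If $\zeta\ge2/3$, then \eqref{three:eq} gives $P_3/P_1\ge6-o(1)$ at the
$1$-crossings. Between two of them, this ratio is first non-decreasing
and then decreasing. So the estimate holds everywhere, and
$\mu_L(\uP)>0$. If $z\to0$, then \eqref{three:eq} gives
$x'_3\le(4+o(1))x_1$. So $P_3/P_1\le4+o(1)$ everywhere, and
$\mu_{-L}(\uP)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three:thm}]
The last four components of a proper path in $\bR^n$ form a proper path
in $\bR^4$. Every proper path in $\bR^4$ arises in this way, by repeating
its first component. The signs of the coordinates of $\mu_T$ are
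preserved, since $\Sigma$ changes by a bounded factor. So we may take
$n=4$.

The polygonal line with vertices
\[
 (1,1,2,2),\quad(1,2,2,2),\quad(1,2,4,4),\quad 2\cdot(1,1,2,2)
\]
extends by homothety to a proper path. At its first three vertices, $T$
takes the values $(0,1,3)$, $(102,2,1023)$ and $(104,0,1041)$. So $\mu_T$
has signs $(0,0,+)$. The line with vertices
\begin{gather*}
 (1,1,15,17),\quad(1,15,15,17),\quad(1,17,17,17),\\
 (1,17,17,289),\quad(1,17,255,289),\quad17\cdot(1,1,15,17)
\end{gather*}
extends in the same way. Here $T=(1,2,0)$ at the first vertex, and $T$
has positive coordinates at the next four. So $\mu_T$ has signs
$(+,+,0)$. The minimum of these two points is the origin.

If a simple path had $\mu_T=0$, Lemma \ref{three:lemma} would apply to
it. However, $\mu_L>0$ gives $10\mu_G\ge\mu_{10G-L}+\mu_L>0$, while
$\mu_{-L}>0$ gives $\mu_{10G-L}>0$.
\end{proof}

\section{A non-semi-algebraic planar spectrum in dimension four}

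\begin{theorem}\label{four:thm}
The spectrum of the map $T\colon\bR^4\to\bR^2$ given by
\[
 T(\ux)=(x_4-2x_2,\ 18x_2-7x_3-x_4)
\]
is not semi-algebraic.
\end{theorem}

We borrow from \cite[\S5]{RR2020} the idea of keeping $P_1$ constant
while the other components run through a whole number of periods of a
regular system, in the sense of \cite{SS2013b}. The new point is that two
inequalities are enough to prescribe that number.

Consider a point $(a,-b)$ with $a,b>0$ small. Put $G=T_1-a\Sigma$,
$H=T_2+b\Sigma$, and
\[
 u=\frac{a}{1-2a},\qquad v=\frac{b}{1-b},\qquad\alpha=2+5u.
\]
The conditions $G(x,s,y,y)\ge0$ and $H(x,s,y,y')\ge0$ read
\begin{equation}\label{four:eq:GH}
 y\ge ux+\alpha s\et y'\le vx+(18+19v)s-(7+6v)y.
\end{equation}
Put also
\[
 \psi=(9+5u+6v)u-v\et\eta=7v-56u-25u^2-30uv.
\]
We say that $(x,s)\to(x',s')$ is a \emph{step} if
\begin{equation}\label{four:eq:step}
 0\le\alpha(s'-\alpha s-ux)\le(\eta+u)s-\psi x-ux'.
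\end{equation}
With $y=ux+\alpha s$ and $y'=ux'+\alpha s'$, this says that $s'\ge y$ and
that the second inequality of \eqref{four:eq:GH} holds.

\begin{lemma}\label{four:lemma}
If $(a,-b)$ is admissible, there is an infinite sequence of successive
steps with $0<x\le s$ and $x\to\infty$, each with $x'=x$ or $x'\ge s$.
Conversely, if there is such a sequence with $x'\in\{x,s\}$ at each step,
then $(a,-b)\in\cD(T)$.
\end{lemma}

\begin{proof}
Take a simple path with $G,H\ge0$, and list the distinct successive
values of $(P_1,P_2)$ at its $3$-crossings. Let $(x,s,y,y)$ and
$(x',s',y',y')$ be its values at consecutive $3$-crossings with
$(x',s')\neq(x,s)$. Lemma \ref{pgn:lemma} gives \eqref{four:eq:GH}, the
inequality $s'\ge y$, and the alternative for $x'$. Since
$y'\ge ux'+\alpha s'$ and $7+6v>0$, we obtain \eqref{four:eq:step}.

Conversely, put $y=ux+\alpha s$ and $y'=ux'+\alpha s'$, and join the
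points
\begin{gather*}
 (x,s,y,y),\quad(x,s,y,y'),\quad(x',s,y,y'),\\
 (x',y,y,y'),\quad(x',s',s',y'),\quad(x',s',y',y').
\end{gather*}
Together, these lines form a proper path. The local minima of $G$ occur
at the points $(x,s,y,y)$, and those of $H$ at the points $(x,s,y,y')$.
So $G,H\ge0$ along it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four:thm}]
Write $\eta=\kappa u^2$ and use $(u,\kappa)$ as coordinates, with
$4<\kappa<5$ and $u>0$ small. Then
$v=(56u+(25+\kappa)u^2)/(7-30u)$, and so
\[
 \psi=u+\frac{106-\kappa}{7}u^2+O(u^3),\qquad
 r:=\frac{\psi+u}{\eta+u}=2+\frac{106-15\kappa}{7}u+O(u^2).
\]
Define
\[
 \xi^+=\frac{\eta}{\psi}=\kappa u+O(u^2),\qquad
 \xi^-=\frac{r-\alpha-\eta/\alpha}{u-\psi/\alpha}
      =\frac27(71-15\kappa)+O(u).
\]
These are rational functions of $(u,\kappa)$, regular at $u=0$. By the
implicit function theorem, the equation $\xi^-=\frac34\xi^+$ defines a
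semi-algebraic arc $\kappa=\kappa(u)$, with $\kappa(u)\to71/15$ as
$u\to0$. For each large integer $m$, this arc has a point $A_m$ with
$\xi^+=\frac54\,2^{-m}$ and a point $B_m$ with $\xi^+=\frac34\,2^{-m}$.
At both points, $u=O(2^{-m})$. We claim that, for large $m$, the point
$(a,-b)$ lies in $\cD(T)$ at $A_m$ but not at $B_m$. Then $\cD(T)$ meets
the arc in infinitely many components, and the theorem follows.

At $A_m$, put $s_1=r$ and $s_{i+1}=\alpha s_i+u$, and consider
\[
 (1,s_1)\to\cdots\to(1,s_m)\to(s_m,rs_m)=s_m(1,s_1).
\]
The first $m-1$ arrows are steps because $s_i\ge r$. As $mu\to0$, the
number $\xi=1/s_m$ equals $(1+o(1))2^{-m}=(4/5+o(1))\xi^+$. For the last
arrow, the right inequality of \eqref{four:eq:step} amounts to
$\xi\ge\xi^-$, which is true. The left one holds as well, since
\[
 r-\alpha-u\xi
 =\frac{\psi}{\alpha}\xi^++\Big(u-\frac{\psi}{\alpha}\Big)\xi^--u\xi
 =\Big(\frac78-\frac45+o(1)\Big)u\xi^+>0.
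\]
Repeating these steps by homothety and applying Lemma \ref{four:lemma},
we get the claim for $A_m$.

If the claim fails for $B_m$, there is an admissible point nearby with
\begin{equation}\label{four:eq:window}
 0.55\cdot2^{-m}\le\xi^-\le\xi^+\le0.8\cdot2^{-m}.
\end{equation}
Take the sequence given by Lemma \ref{four:lemma}. Every step has
$s'/s=2+O(u)$. Call a step an \emph{exit} if $x'>x$, and then put
$\xi=x/s$. At an exit, we have $x'\ge s$, and \eqref{four:eq:step} gives
$\psi x+u(x'-s)\le\eta s$. Thus $\xi\le\xi^+$ and $x'/s=1+O(u)$. In the
following step, the right side of \eqref{four:eq:step} is non-negative,
so $s'\ge rx'\ge rs$. Substituting this in \eqref{four:eq:step} for the
exit, we get $\alpha(r-\alpha-u\xi)\le\eta-\psi\xi$, that is
$\xi\ge\xi^-$.

Now take two consecutive exits, $l$ steps apart. At the second one, we
have $\xi=(1+O(u))(2+O(u))^{-l}$. Since $\xi\ge\xi^-$, this implies that
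$l=O(m)$, and so $\xi=(1+O(m2^{-m}))2^{-l}$. For large $m$, this is
incompatible with \eqref{four:eq:window} and $\xi^-\le\xi\le\xi^+$.
\end{proof}

\section{A family of non-semi-algebraic spectra of type $(F,-F)$}

Let $n\ge5$, let $N=n-3$, and let $k$ be a positive multiple of $2N$. Put
$\theta_0=1/(2N)$, $A=1+(1-\theta_0)k$, $B=1+Nk$, and
\[
 F(\ux)=-Ax_1-x_2-Bx_3-k^2(x_{n-1}-x_4)+N(x_n-x_{n-1}).
\]

\begin{theorem}\label{slab:thm}
If $k$ is large enough in terms of $n$, the spectrum of $T=(F,-F)$ is not
semi-algebraic.
\end{theorem}

We will see that the boundary of $\cD(T)$ leaves an algebraic curve with
infinite order of contact. We first choose coordinates. For
$(\tau,\theta)$ in the rectangle $\cU=[1/2,2]\times[1/(4N),1/N]$, put
\begin{gather*}
 a_2=\frac{\tau}{Nk},\quad a_1=\frac{A-1}{N}+Aa_2,\quad a_3=k+Ba_2,\quad
 \nu=\frac{1}{1+Na_2},\\
 \rho=a_3+\theta a_2,\quad w=\frac{\rho(\rho-1)}{N\rho+1+\theta},\quad
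 t=\frac{(1+\theta)w}{\rho},\quad b=\frac{Nw-\nu}{1+w},\\
 R=\frac{w}{a_2}-t,\quad \beta=\frac{w-ta_1}{a_2},\quad
 \zeta=\frac{\beta-a_1/a_2}{R-1},\quad J=\frac{a_1}{a_2}-\zeta,\\
 \omega=J-(1-\theta)R,\qquad\Delta=R-\rho^2.
\end{gather*}
For a triple $\uz=(x,p,s)$, put
\[
 \ell(\uz)=a_1x+a_2p+a_3s\et\Lambda(\uz)=\zeta x+p-\theta s.
\]
These definitions are made so that
\begin{gather}
 N\nu(a_1,a_2,a_3)=(A-\nu,1-\nu,B-\nu),\qquad w=\frac{b+\nu}{N-b},
 \label{slab:eq:id1}\\
 1+Nw=\rho-t,\qquad \ell(\uz)-\rho s=a_2(\Lambda(\uz)+Jx),
 \label{slab:eq:id2}\\
 \frac{w\Sigma(\uz)-t\ell(\uz)}{a_2}=\beta x+R(p-\theta s)
 =R\Lambda(\uz)+Jx.\label{slab:eq:id3}
\end{gather}
Below, $k$ is large and the implied constants depend only on $n$. We have
$\zeta=O(1)$ and, up to errors $O(1/k)$,
\begin{equation}\label{slab:eq:est}
\begin{gathered}
 \rho\approx k+\tau,\qquad t\approx\frac{1+\theta}{N},\qquad
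 w\approx\frac{k+\tau-1}{N}-\frac{1+\theta}{N^2},\\
 \frac{R}{k^2}\approx\frac1\tau,\qquad \frac JR\approx1-\theta_0,\qquad
 \frac\beta J\approx\frac{1}{1-\theta_0}-\frac{1+\theta}{N},\\
 \frac\omega R\approx\theta-\theta_0,\qquad
 \frac{\Delta}{k^2}\approx\frac1\tau-1.
\end{gathered}
\end{equation}
The errors are rational functions of $(\tau,\theta,1/k)$, regular at
$1/k=0$, so their partial derivatives in $\tau$ and $\theta$ are also
$O(1/k)$. Since $\nu$ determines $\tau$ and $\partial w/\partial\theta<0$,
the rational map $(\tau,\theta)\mapsto(-\nu,-b)$ is a diffeomorphism from
$\cU$ onto its image. We identify $\cU$ with that image.

Given triples $\uz$ and $\uz'=(x',p',s')$, put $e=s'-\ell(\uz)$. We now
say that $\uz\to\uz'$ is a \emph{step} if $e\ge0$ and
\begin{equation}\label{slab:eq:step}
 \Lambda(\uz')+J(x'-x)+ke/5\le R\Lambda(\uz).
\end{equation}
By \eqref{slab:eq:id3}, this inequality is equivalent to
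\begin{equation}\label{slab:eq:exit}
 \Lambda(\uz')+J(x'-p)+R\theta(s-p)+\omega p+ke/5\le\beta x.
\end{equation}

\begin{lemma}\label{slab:lemma:steps}
At an admissible point of $\cU$, there is an infinite sequence of
successive steps with $0<x\le p\le s$ and $x\to\infty$, each with $x'=x$
or $x'\ge p$. Conversely, a point of $\cU$ belongs to $\cD(T)$ if there
is such a sequence with $e=0$, $x'\in\{x,p\}$ and $s\le p'$ at each step.
\end{lemma}

\begin{proof}
Put $G=F+\nu\Sigma$ and $H=b\Sigma-F$, so that $G+H=(b+\nu)\Sigma$. Note
that $b+\nu$ and $N-b$ are positive. Take a simple path with $G,H\ge0$,
and list the distinct successive values of $(P_1,P_2,P_3)$ at its
$(n-1)$-crossings. Let $C=(\uz,v,\dots,y)$ and $C'=(\uz',v',\dots,y')$ be
its values at consecutive $(n-1)$-crossings with $\uz'\neq\uz$.
Lemma \ref{pgn:lemma} (ii) gives $s'\ge v$ and the alternative for $x'$.
Since $\Sigma(C)\le\Sigma(\uz)+Ny$, the condition $G(C)\ge0$ and
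\eqref{slab:eq:id1} yield
\[
 \ell(\uz)+(k^2/N-1)(y-v)\le v.
\]
Hence $e\ge0$ and $y\le\ell(\uz)+e+O(e/k^2)$. In the same way,
$\ell(\uz')\le y'$.

After $C$, the last coordinate rises from $y$ to $y'$, and $H$ decreases
at the rate $N-b$. As $H(C)\le(b+\nu)\Sigma(C)$, we get
$y'-y\le w\Sigma(C)$. Thus
\[
 \ell(\uz')\le(\rho-t)y+w\Sigma(\uz)
 \le\rho s'+w\Sigma(\uz)-t\ell(\uz)-te/2.
\]
By \eqref{slab:eq:id2} and \eqref{slab:eq:id3}, this implies
\eqref{slab:eq:step}, because $t/(2a_2)\ge k/5$.

Conversely, put $y=\ell(\uz)=s'$ and $y'=\ell(\uz')$. Starting from
$C=(\uz,y,\dots,y)$, raise in turn $x_n$ to $y'$, then $x_1$ to $x'$,
then $x_2$ to $s$, then the pair $x_2=x_3$ to $p'$, then $x_3$ to $y$,
and finally the block $x_4=\cdots=x_{n-1}$ to $y'$. Together, these lines
form a proper path. The form $G$ vanishes at $C$, increases on the first
edge, and decreases on the others. The form $H$ decreases on the first
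edge only. At the end of that edge, the condition $H\ge0$ reads
$y'-y\le w\Sigma(C)$, which is \eqref{slab:eq:step} with $e=0$. So
$G,H\ge0$ along the path.
\end{proof}

\begin{lemma}\label{slab:lemma:upper}
Put $c=1-1/(4N)$. At each admissible point of $\cU$ with $\omega>0$, we
have $\Delta>0$ and $\omega\le2\beta c^{1/\Delta}$.
\end{lemma}

\begin{proof}
Let $\uz_i=(x_i,p_i,s_i)$ be the sequence of
Lemma \ref{slab:lemma:steps}. Put $\Lambda_i=\Lambda(\uz_i)$, so that
$\Lambda_i=O(s_i)$. We first show that every $\Lambda_i$ is non-negative.
Otherwise, by \eqref{slab:eq:step}, the numbers $-\Lambda_i$ are
eventually positive and grow at least like $R^i$. The same inequality
then gives $e=O(s'/k)$, and so $s'\le2\ell(\uz)=O(ks)$ at all late steps.
This is impossible since $R\asymp k^2$. By \eqref{slab:eq:id2}, it
follows that $s_{i+1}\ge\rho s_i$ for each $i$.

Call a step an \emph{exit} if $x'>x$, and then put $\xi=x/x'$. At an
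exit, all terms on the left of \eqref{slab:eq:exit} are non-negative. As
$\beta$, $J$ and $R\theta$ are positive and of order $k^2$, both $p$ and
$x'$ equal $s+O(x)$. In particular $x'=O(s)$, and so $x=O(s/k)$ at each
exit after the first. At these exits, we therefore have
\begin{equation}\label{slab:eq:atexit}
 x'=(1+O(1/k))s,\quad \xi=O(1/k),\quad\Lambda(\uz')\le\beta x,\quad
 \omega\le2\beta\xi.
\end{equation}
Let $\uz_i\to\uz_{i+1}$ and $\uz_{i+l}\to\uz_{i+l+1}$ be two consecutive
ones, with ratios $\xi$ and $\xi'$. By \eqref{slab:eq:step} and
\eqref{slab:eq:atexit},
\[
 J(x_{i+l+1}-x_{i+l})\le R\Lambda_{i+l}\le R^l\Lambda_{i+1}\le R^l\beta x_i.
\]
Since $x_{i+l}=x_{i+1}$, this says that
$1/\xi'-1\le(\beta/J)R^l\xi$. We also have
$\rho^l\le s_{i+l}/s_i=(1+O(1/k))/\xi'$. Write $R=\rho^{2+\gamma}$, so
that $|\gamma|<1$. By \eqref{slab:eq:est}, we have
$\beta/J\le1-1/(3N)+O(1/k)$. Hence
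\[
 (\xi')^{1+\gamma}\le(1+O(1/k))(\beta/J)\,\xi\le c\,\xi.
\]
The upper limit $\bar\xi$ of the ratios lies in $[\omega/(2\beta),1]$ and
satisfies $\bar\xi^{\,\gamma}\le c$. Thus $\gamma>0$ and
$\omega\le2\beta c^{1/\gamma}$. The lemma follows because
$\gamma=\log(1+\Delta/\rho^2)/\log\rho\le\Delta$.
\end{proof}

\begin{lemma}\label{slab:lemma:lower}
Each point of $\cU$ with $\omega=0$ and $\Delta>0$ has a neighborhood in
$\cU$ which is contained in $\cD(T)$.
\end{lemma}

\begin{proof}
Since $R>\rho^2$ at that point, there is an integer $m\ge2$ such that
\begin{equation}\label{slab:eq:m}
 2R^{1-m}\rho^m+\omega<\beta\rho^{-m}/2
\end{equation}
holds in a neighborhood of it. We work in this neighborhood. Let
$\uz_0=(\xi,1,1)$ with $\rho^{-m}/2\le\xi\le1$. For
$0\le\lambda\le2\rho^m$, define $\uz_i=(1,p_i,s_i)$ for $1\le i\le m$ by
\[
 s_i=\ell(\uz_{i-1})\et p_i=\theta s_i-\zeta+R^{i-m}\lambda,
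\]
so that $\Lambda(\uz_i)=R^{i-m}\lambda$. We have
$\rho\le s_1\le3\rho/2$ and, by \eqref{slab:eq:id2},
\[
 0\le\frac{s_{i+1}}{\rho^{i+1}}-\frac{s_i}{\rho^i}
 =\frac{a_2(R^{i-m}\lambda+J)}{\rho^{i+1}}
 =O\big((\rho/R)^{m-i}+\rho^{-i}\big)\qquad(1\le i<m).
\]
These increments have sum $O(1/k)$, so $\rho^i\le s_i<2\rho^i$. Thus
$p_m<s_m$ for $\lambda=0$, while $p_m>s_m$ for $\lambda=2\rho^m$. Choose
$\lambda$ such that $p_m=s_m$. For $i<m$, we have
$p_i/s_i=\theta+O(1/k)$. Hence $s_{i-1}\le p_i\le s_i$ for $1\le i\le m$,
where $s_0=1$.

Each arrow $\uz_{i-1}\to\uz_i$ is a step with $e=0$. For $i=1$, this
follows from \eqref{slab:eq:exit} and \eqref{slab:eq:m}. For $i\ge2$,
equality holds in \eqref{slab:eq:step}. Finally, $\uz_m=s_m(\xi',1,1)$
with $\rho^{-m}/2\le\xi'\le1$. So the construction can be repeated
indefinitely, and Lemma \ref{slab:lemma:steps} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slab:thm}]
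Let $E$ be the set of values of $(\Delta,\omega)$ at the points of
$\cD(T)$ which are interior to $\cU$ and satisfy $\omega>0$. These points
are limits of admissible points of $\cU$. So
Lemma \ref{slab:lemma:upper} gives a constant $K$ such that
\begin{equation}\label{slab:eq:flat}
 E\subseteq\{(\Delta,\omega)\,;\,\Delta>0,\ 0<\omega\le Kc^{1/\Delta}\}.
\end{equation}
By \eqref{slab:eq:est}, the equation $\omega=0$ defines an arc
$\theta=\theta_0+O(1/k)$ over $1/2\le\tau\le2$, along which $\Delta$
changes sign. Lemma \ref{slab:lemma:lower} thus shows that the origin
lies in the closure of $E$. If the spectrum were semi-algebraic, so would
be $E$. By the curve selection lemma \cite{BCR}, the set $E$ would then
contain a semi-algebraic arc tending to the origin. Along it, $\omega$
would be bounded below by a power of $\Delta$, contrary to
\eqref{slab:eq:flat}.
\end{proof}

\begin{thebibliography}{9}

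\bibitem{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry},
Springer, 1998.

\bibitem{MM2020}
A.~Marnat and N.~G.~Moshchevitin, An optimal bound for the ratio between
ordinary and uniform exponents of Diophantine approximation,
\emph{Mathematika} \textbf{66} (2020), 818--854.

\bibitem{RR2020}
M.~Rivard-Cooke and D.~Roy, Counter-examples in parametric geometry of
numbers, \emph{Acta Arith.} \textbf{196} (2020), 303--323;
arXiv:1912.06483.

\bibitem{RR2025}
M.~Rivard-Cooke and D.~Roy, Best versus uniform Diophantine
approximation, arXiv:2504.03106.

\bibitem{R2015}
D.~Roy, On Schmidt and Summerer parametric geometry of numbers,
\emph{Ann. of Math.} \textbf{182} (2015), 739--786.

\bibitem{R2016}
D.~Roy, Spectrum of the exponents of best rational approximation,
\emph{Math. Z.} \textbf{283} (2016), 143--155.

\bibitem{R2017}
D.~Roy, On the topology of Diophantine approximation spectra,
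\emph{Compos. Math.} \textbf{153} (2017), 1512--1546.

\bibitem{SS2013a}
W.~M.~Schmidt and L.~Summerer, Diophantine approximation and parametric
geometry of numbers, \emph{Monatsh. Math.} \textbf{169} (2013), 51--104.

\bibitem{SS2013b}
W.~M.~Schmidt and L.~Summerer, Simultaneous approximation to three
numbers, \emph{Mosc. J. Comb. Number Theory} \textbf{3} (2013), 84--107.

\end{thebibliography}

\end{document}
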